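\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem1}{Theorem \ref{main1}}
\newtheorem*{theorem2}{Theorem \ref{main2}}
\newtheorem*{theorem3}{Theorem \ref{main3}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Minimal surfaces in Schottky and non-Haken manifolds]
{Twisted short curves and closed minimal surfaces in Schottky manifolds
and non-Haken $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

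\begin{abstract}
We show that hyperbolic handlebodies of every genus $g\ge2$ can contain
closed minimal surfaces, answering a question left open by Coskunuzer.
The Hausdorff dimension of the limit set of such a Schottky manifold must
exceed $1$, and this bound is sharp in every genus. We construct a single
Schottky manifold that contains embedded stable minimal surfaces of every
genus $h\ge g$, and closed non-Haken hyperbolic three-manifolds that contain
embedded stable minimal surfaces of every genus $h\ge2$. Following an idea
of Huang and Wang, we use short geodesics with a large twist as barriers.
A condition on the complex length makes one barrier work for surfaces of all
genera, and Dehn filling supplies manifolds in which the condition holds.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivating questions}
The classical way to find a stable minimal surface in a three-manifold is
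to minimize area in a homology class, or in the homotopy class of an
incompressible surface \cite{SY79,FHS83}. This paper concerns two classes
of hyperbolic three-manifolds in which neither source of embedded surfaces
is available: handlebodies and closed non-Haken manifolds.

Three-manifolds are orientable, hyperbolic metrics are complete, and closed
surfaces are connected. A surface is \emph{incompressible} if it is
embedded, two-sided and $\pi_1$-injective. We use the following notation.
\begin{enumerate}
\item $H$ is a compact handlebody of genus $g\ge2$.
\item A \emph{Schottky manifold} of rank $g$ is a convex cocompact
hyperbolic manifold $\H^3/\Gamma$ homeomorphic to the interior of $H$. The
group $\Gamma$ is then a \emph{Schottky group}.
\item $\delta(\Gamma)$ is the critical exponent of a Kleinian group
$\Gamma$. For Schottky groups it is the Hausdorff dimension of the limit set.
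\item $\ell+i\theta$, with $\ell>0$ and $\theta\in[-\pi,\pi)$, is the
complex length of a simple closed geodesic $\gamma$.
\end{enumerate}

Closed hyperbolic three-manifolds contain closed minimal surfaces by
min-max theory, and so do cusped manifolds of finite volume \cite{CHMR17}.
Coskunuzer \cite{Cos21} proved existence in infinite volume, for finitely
generated fundamental group and no rank one cusps, with two exceptions:
geometrically infinite products, and handlebodies. He observed that
Fuchsian Schottky manifolds contain no closed minimal surface. He also
suggested that foliations of constant mean curvature might rule out such
surfaces in handlebodies in general. This leaves the following question.

\begin{question}[Coskunuzer]\label{Q1}
Can a hyperbolic handlebody contain a closed embedded minimal surface?
\end{question}

There is a related question for closed manifolds. Li \cite{Li06} proved that
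a closed non-Haken manifold has only finitely many irreducible Heegaard
splittings. Colding and Gabai \cite{CG18} made this effective in the
hyperbolic case, by studying the embedded minimal surfaces of index at most
one. It is natural to ask whether finiteness already holds for the minimal
surfaces, or at least for the stable ones. We do not know a source for the
question in this form. For recent work on minimal surfaces of small index
and large area in other settings, see Marques and Neves \cite{MN26}.

\begin{question}\label{Q2}
Does a closed non-Haken hyperbolic three-manifold contain only finitely
many closed embedded stable minimal surfaces?
\end{question}

\subsection{Main results}
We answer Question~\ref{Q1} affirmatively, and we determine how small the
limit set can be.

\begin{theorem}\label{main1}
Let $g\ge2$.
\begin{enumerate}
\item If $\Gamma$ is a Schottky group of rank $g$ with $\delta(\Gamma)\le1$,
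then $\H^3/\Gamma$ contains no closed immersed minimal surface.
\item For every $\varepsilon>0$ there is a Schottky group $\Gamma$ of rank
$g$ with $\delta(\Gamma)<1+\varepsilon$ such that $\H^3/\Gamma$ contains a
closed embedded stable minimal surface of genus $g$.
\item Every point of the boundary of the Schottky space of rank $g$ is a
limit of Schottky groups whose quotients contain such a surface.
\end{enumerate}
\end{theorem}

Part (1) comes from a standard computation with Busemann functions. The
content of the theorem is in (2) and (3). Next we show that one handlebody
can contain infinitely many stable surfaces.

\begin{theorem}\label{main2}
For every $g\ge2$ there is a Schottky manifold of rank $g$ that contains,
for every $h\ge g$, a closed embedded stable minimal surface of genus $h$.
\end{theorem}

The same construction gives a negative answer to Question~\ref{Q2}.

\begin{theorem}\label{main3}
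There are infinitely many closed non-Haken hyperbolic three-manifolds each
of which contains, for every $h\ge2$, a closed embedded stable minimal
surface of genus $h$.
\end{theorem}

All the surfaces in these theorems are compressible. They are held in place
by geodesics of the following kind.

\begin{Def}\label{twisted}
A simple closed geodesic is \textbf{well twisted} if its complex length
satisfies
\begin{equation}\label{wt}
500\,\ell<|\theta|<\frac1{100}.
\end{equation}
\end{Def}

Theorem~\ref{barrier} says that a surface which is incompressible in the
complement of a link of well twisted geodesics can be made minimal and
stable, whatever its genus.

\subsection{Comments on the techniques and constants}
The key idea is due to Huang and Wang \cite[\S3]{HW19}. When a short geodesic
has enough twist, it costs a surface more area to enter the surrounding tube
than to go around it. Their hypotheses are $\ell<0.0182\ldots$ and
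$|\theta|/\sqrt\ell>\sqrt[4]{3\pi^2}$. They apply the idea to
incompressible surfaces in quasi-Fuchsian and fibered manifolds. Hass
\cite{Has15} uses a similar comparison in cusps, which he traces to
conversations with Thurston. See also \cite{CHMR17,HW17,MR20}.

The idea that a fixed minimal surface in a cusped manifold can survive long
Dehn fillings is also not ours; compare \cite{Rub05,MR20}. We know of no
published closed minimal surface in a handlebody, but bare existence is
within reach of such persistence arguments. The theorems above need two
further things.

First, Theorem~\ref{main1}(2) uses tubes for which $|\theta|/\sqrt\ell$ is
arbitrarily small (Remark~\ref{ratio}). The criterion of \cite{HW19} does
not apply to them. We therefore prove a separation theorem under
\eqref{wt}, which involves $|\theta|/\ell$ instead. The constants in
\eqref{wt} are chosen for easy arithmetic and are far from optimal.

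Second, Theorems~\ref{main2} and~\ref{main3} need infinitely many surfaces
in one filled manifold. It matters here that the criterion, like that of
Huang and Wang, does not involve the genus. We build the surfaces by joining
parallel sheets with annuli that run around the tubes. Such tubing
constructions are classical \cite{Oer84,FF98}.

The dimension estimate for the unfilled manifold in Theorem~\ref{main1}(2)
is a case of a phenomenon found by Canary, Minsky and Taylor \cite{CMT99}.
We include a direct proof.

\subsection{Outline of the paper}
In \S2 we state the known results that we use. In \S3 we prove the
separation theorem and construct the incompressible surfaces. The main
theorems are proved in \S4. The appendix computes the complex lengths of
filling cores and describes the link used for Theorem~\ref{main3}.

\section{Tool Box}

\subsection{Kleinian groups and limit sets}
We use the upper half-space model $\H^3=\{(z,t):z\in\C,\ t>0\}$. Kleinian
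groups are torsion-free. \emph{Schottky space} is the set of conjugacy
classes of faithful representations of the free group of rank $g$ onto
Schottky groups. Its boundary is taken in the algebraic topology. A
\emph{maximal cusp} in this boundary is a geometrically finite structure on
the interior of $H$ whose cusps correspond to a pants decomposition of
$\partial H$. Maximal cusps are dense in the boundary of Schottky space
\cite{CCHS03}.

We need three facts about the critical exponent.
\begin{enumerate}
\item If $\Gamma$ is non-elementary and geometrically finite, then
$\delta(\Gamma)>0$ is the Hausdorff dimension of the limit set $\Lambda$.
There is a finite measure $\mu$ with support $\Lambda$ such that
\begin{equation}\label{PS}
\Phi(x)=\int_\Lambda e^{-\delta(\Gamma)\, b_\xi(x)}\,d\mu(\xi)
\end{equation}
is $\Gamma$-invariant. Here $b_\xi$ is the Busemann function of $\xi$,
normalized at a base point \cite{Sul79,Sul84}.
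\item The bottom of the spectrum of the Laplacian is \cite{Sul87}
\begin{equation}\label{EPS}
\lambda_0(\H^3/\Gamma)=
\begin{cases}
1,&\delta(\Gamma)\le1,\\
1-(\delta(\Gamma)-1)^2,&\delta(\Gamma)\ge1.
\end{cases}
\end{equation}
\item We say that $\Gamma_n\to\Gamma$ \emph{strongly} if the convergence is
geometric and there are surjections $\Gamma\to\Gamma_n$ converging to the
inclusion. If in addition $\Gamma$ is geometrically finite with
$\delta(\Gamma)\ge1$, then $\delta(\Gamma_n)\to\delta(\Gamma)$
\cite{McM99}.
\end{enumerate}

\subsection{Drilling and filling}\label{sec:fill}
Call a compact three-manifold $X$ \emph{uniformized} by $\Gamma$ if its
interior is homeomorphic to $\H^3/\Gamma$, where $\Gamma$ is non-elementary
and geometrically finite and has no rank one cusps. Let $T_1,\dots,T_k$ be
the tori in $\partial X$, and choose a basis $(a_j,b_j)$ of each
$\pi_1(T_j)$. For $n=(n_1,\dots,n_k)$, let $X(n)$ be the Dehn filling along
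the slopes $a_j+n_jb_j$. We use the hyperbolic Dehn filling theorem in the
following form. It is due to Thurston in finite volume \cite{Thu80,NZ85},
and to Bonahon--Otal and Comar in general \cite{BO88,Com96}; see also
\cite{Bro04}.

\begin{theorem}\label{filling}
Let $X$ be uniformized by $\Gamma$. If $\min n_j$ is large, the interior of
$X(n)$ has a closed or convex cocompact hyperbolic structure
$\H^3/\Gamma_n$ in which the cores of the filling solid tori are geodesics.
As $\min n_j\to\infty$, the groups $\Gamma_n$ converge strongly to $\Gamma$,
by means of the holonomy maps $\beta_n:\pi_1(X)\to\Gamma_n$. The complex
lengths $u_j$, $v_j$ of $\beta_n(a_j)$, $\beta_n(b_j)$ along their common
axis can be chosen so that they tend to $0$ and $u_j+n_jv_j=\pm2\pi i$.
\end{theorem}

The following consequence is proved in \S\ref{app1}.

\begin{lem}\label{cores}
In Theorem~\ref{filling}, all the cores are well twisted once $\min n_j$ is
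large enough.
\end{lem}

Let $X_0$ be a compact three-manifold and $c$ a multicurve in a component
$S$ of $\partial X_0$. We write $X_0[c]$ for the exterior of a copy of $c$
pushed into the interior of $X_0$. It still has $S$ as a boundary component.
Equivalently, $X_0[c]$ is obtained by gluing one copy of $T^2\times[0,1]$ to
$X_0$ along an annular neighborhood of each component of $c$.

On each new torus we take $b$ to be the curve parallel to $c$. Filling along
$a+nb$ turns $T^2\times[0,1]$ into a solid torus in which the gluing annulus
is longitudinal. Hence \emph{the filled manifold is homeomorphic to $X_0$,
and the inclusion of $X_0$ is a homotopy equivalence}.

A multicurve $c\subset\partial H$ is \emph{disk-busting} if its components
are essential in $H$ and it meets every essential disk of $H$. A simple
closed curve that is not conjugate into a proper free factor of $\pi_1(H)$
is disk-busting.

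\begin{lem}\label{busting}
If $c$ is disk-busting, then $\partial H$ is incompressible in $H[c]$.
\end{lem}

\begin{proof}
Let $A\subset H[c]$ be the union of the vertical annuli that join
$c\subset\partial H$ to the new tori. Suppose there is a compressing disk
$D$ for $\partial H$. Choose it transverse to $A$, with the fewest
components of intersection.

A circle of $D\cap A$ is null-homotopic in $H$, so it bounds a disk in $A$.
Surgery along an innermost such disk reduces the intersection. An arc of
$D\cap A$ has both ends on $\partial H$, so it cuts a disk off $A$. Surgery
along an outermost such disk gives two disks with fewer intersections, and
one of them is a compressing disk. Thus $D\cap A=\emptyset$, and $D$ is an
essential disk of $H$ that misses $c$. This is a contradiction.
\end{proof}

We have two ways to uniformize these manifolds. The first is a standard use
of Maskit's second combination theorem \cite[VII.E]{Mas88}; compare
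\cite{KT90}.

\begin{lem}\label{maskit}
Let $\H^3/\Gamma_0$ be a geometrically finite structure on the interior of
$H$, with cusps along the multicurve $c$. For each cusp, choose coordinates
in which its group is $\langle z\mapsto z+1\rangle$. For large $w$, remove
the images of the half-spaces $\{|\Im z|>w/2\}$ and glue the two resulting
walls by $z\mapsto z+iw$. The result is a hyperbolic manifold
$\H^3/\Gamma_w$. The group $\Gamma_w$ uniformizes $H[c]$, and
$\Gamma_0\subset\Gamma_w$ corresponds to $\pi_1(H)\subset\pi_1(H[c])$.
\end{lem}

\begin{lem}\label{hyp}
Let $X_0$ be uniformized by $\Gamma$. Suppose that the components of $c$
generate maximal cyclic loxodromic subgroups of $\Gamma$, no two of which
are conjugate. Then $X_0[c]$ is uniformized by a Kleinian group.
\end{lem}

\begin{proof}
The manifold $X_0[c]$ is made of irreducible pieces glued along
incompressible annuli, so it is irreducible. Consider the Bass--Serre tree
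of this splitting. By the hypothesis, two distinct edges at a vertex of type
$\Gamma$ have stabilizers with trivial intersection. So no nontrivial
element fixes a segment of length three.

A subgroup isomorphic to $\Z^2$ with no fixed vertex would translate a line,
and some nontrivial element would fix that line. Therefore every such
subgroup is conjugate into a vertex group, and is peripheral. Thurston's
hyperbolization theorem for Haken manifolds \cite{Mor84} now applies.
\end{proof}

\subsection{Least area surfaces}
The next statement combines results of Schoen--Yau \cite{SY79} and
Freedman--Hass--Scott \cite[Theorem~5.1 and \S7]{FHS83}; see also
\cite{HS88}.

\begin{theorem}\label{leastarea}
Let $X$ be a compact irreducible Riemannian three-manifold with convex
boundary, and let $S\subset X$ be a closed incompressible surface of
positive genus. The homotopy class of the inclusion contains a map of least
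area. This map is a minimal immersion. It is either an embedding or a double
cover of an embedded one-sided surface. Its image is either disjoint from
$\partial X$ or a component of $\partial X$.
\end{theorem}

We also use the monotonicity formula \cite{And82}. A minimal surface that is
properly immersed in an open ball of radius $1$ in $\H^3$, and passes
through the center, has area at least
\begin{equation}\label{mono}
2\pi(\cosh1-1)>\pi .
\end{equation}

\section{Twisted tubes and minimal surfaces}

\subsection{Flat tori around a well twisted curve}
Meyerhoff \cite{Mey87} showed that a geodesic with $\ell<0.107$ has an
embedded tube whose radius $r_0$ satisfies
\[
\cosh^2r_0=\frac12\Big(\frac{\sqrt{1-2\kappa}}{\kappa}+1\Big),\qquad
\kappa=\cosh\sqrt{4\pi\ell/\sqrt3}-1,
\]
and that these tubes are pairwise disjoint. A well twisted geodesic has
$\ell<2\cdot10^{-5}$. This gives $\kappa<10^{-4}$ and $r_0>4$.

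Let $\rho$ be the distance from $\gamma$. The metric on the tube is
\[
d\rho^2+\sinh^2\!\rho\,d\phi^2+\cosh^2\!\rho\,d\zeta^2,
\]
where $(\phi,\zeta)\in\R^2$ is taken modulo the lattice spanned by
$(2\pi,0)$ and $(\theta,\ell)$. Write $\mathcal T_r$ for the flat torus
$\{\rho=r\}$.

\begin{lem}\label{tori}
If $\gamma$ is well twisted, then
\begin{enumerate}
\item every essential loop on $\mathcal T_1$ is longer than $480\,\ell$;
\item $\Area(\mathcal T_r)<206\,\pi\ell$ for $r\le3.01$.
\end{enumerate}
\end{lem}

\begin{proof}
In orthonormal coordinates, the lattice of $\mathcal T_1$ consists of the
vectors
\[
\big((q\theta+2\pi p)\sinh1,\ q\ell\cosh1\big),\qquad p,q\in\Z.
\]
If $q=0$, a nonzero vector is longer than $2\pi$. If $q\ne0$ and
$|q\theta|\le\pi$, then $|q\theta+2\pi p|\ge|\theta|>500\ell$. If
$|q\theta|>\pi$, then $|q|>100\pi$, so $|q|\ell\cosh1>484\ell$. This proves
(1).

For (2), we have $\Area(\mathcal T_r)=\pi\ell\sinh2r$ and
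$\sinh6.02<206$.
\end{proof}

\subsection{Separation}

\begin{theorem}\label{barrier}
Let $M$ be a closed or convex cocompact hyperbolic three-manifold that
contains no closed embedded non-orientable surface. Let $L\subset M$ be a
finite union of well twisted geodesics. Then every closed incompressible
surface $S\subset M\setminus L$ of genus at least $2$ is homotopic in
$M\setminus L$ to an embedded stable minimal surface $\Sigma$, which lies at
distance more than $2$ from $L$.
\end{theorem}

\begin{proof}
As in \cite{HW19}, which follows \cite{CG06}, we change the metric near $L$,
minimize area, and show that the minimizer avoids the change.

If $M$ is closed, let $K=M$. Otherwise let $K$ be a compact convex
submanifold with smooth strictly convex boundary that contains the
$4$-neighborhood of the convex core. Remove from $K$ the open tubes of
radius $\frac12$ around $L$, and call the result $X$. The interior of $X$ is
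isotopic to $M\setminus L$, so we may assume that $S\subset X$. A ball in
$M$ cannot contain a closed geodesic. Hence $X$ is irreducible and
$\pi_2(X)=0$.

Choose a smooth function $\eta(\rho)\ge\rho$ on $[\frac12,1]$ that is
constant near $\frac12$ and equal to $\rho$ near $1$. On each shell
$\{\frac12\le\rho\le1\}$, replace the hyperbolic metric by
\[
d\rho^2+\sinh^2\!\eta(\rho)\,d\phi^2+\cosh^2\!\eta(\rho)\,d\zeta^2 .
\]
The new metric $\hat g$ on $X$ is at least as large as the hyperbolic one,
and it makes the boundary tori totally geodesic. Below, areas are measured
in $\hat g$.

Let $\Sigma$ be a least area surface homotopic to $S$, given by
Theorem~\ref{leastarea}. It is embedded, because $M$ has no one-sided closed
surface. It is not a torus and it is not strictly convex, so it lies in the
interior of $X$.

Fix a component $\gamma$ of $L$. Choose $r\in[3,3.01]$ so that $\Sigma$ is
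transverse to $\mathcal T_r$, and put
$\mathcal C=\{\frac12\le\rho\le r\}\cong T^2\times[0,1]$. We study
$\Sigma\cap\mathcal C$ in three steps.

\smallskip
\emph{Step 1: a disk $D\subset\Sigma$ with $\partial D\subset\mathcal C$
lies in $\mathcal C$.}
Lift $D$ to $\H^3$. Its boundary lies in the closed $r$-neighborhood $N$ of
one lift $\tilde\gamma$ of $\gamma$. Let $\Pi:\H^3\to N$ be the nearest
point retraction. It is the identity on $N$. Outside $N$ it strictly
decreases hyperbolic area and takes values in $\partial N$, where $\hat g$
is hyperbolic.

Apply $\Pi$ to the lifted disk and project to $M$. We get a singular disk in
$\mathcal C$ with boundary $\partial D$. Since $\hat g$ is at least the
hyperbolic metric, this disk has smaller area than $D$ unless the lift of
$D$ lies in $N$. Since $\pi_2(X)=0$, replacing $D$ by it does not change the
homotopy class of $\Sigma$. So $D\subset\mathcal C$.

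\smallskip
\emph{Step 2: each component $F$ of $\Sigma\cap\mathcal C$ is a disk or an
incompressible annulus, and}
\begin{equation}\label{upper}
\Area(F)<206\,\pi\ell .
\end{equation}
If a component of $\partial F$ bounds a disk in $\Sigma$, then by Step~1
that disk is $F$. Otherwise $\pi_1(F)$ injects into $\pi_1(\Sigma)$, hence
into $\pi_1(X)$, and hence into $\pi_1(\mathcal C)=\Z^2$. As $\Sigma$ is
orientable of genus at least $2$, the surface $F$ is then an annulus.

In both cases $\partial F\subset\mathcal T_r$, and $F$ is parallel in
$\mathcal C$ to a subsurface $F'\subset\mathcal T_r$ with the same boundary
\cite[Proposition~3.1]{Wal68}. Replacing $F$ by $F'$ gives a map homotopic
to $\Sigma$. This map need not be an embedding, but $\Sigma$ minimizes among
all maps. So $\Area(F)\le\Area(F')\le\Area(\mathcal T_r)$, and
\eqref{upper} follows from Lemma~\ref{tori}(2).

\smallskip
\emph{Step 3: $F$ does not meet $\{\rho\le2\}$.}
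Suppose it does. Then $F$ contains a point $p$ with $\rho(p)=2$. Lift $p$ to
a point $\tilde p$ in the universal cover $\R^2\times[\frac12,r]$ of
$\mathcal C$. Let $\widetilde F$ be the component of the preimage of $F$
through $\tilde p$. Its stabilizer $G\cong\pi_1(F)$ is trivial or infinite
cyclic, and $\widetilde F/G=F$.

The open ball $B$ of radius $1$ about $\tilde p$ lies in $\{1<\rho<3\}$. It
is the lift of a ball in $\H^3$ that misses the axis, so it is isometric to
a hyperbolic ball. The surface $\widetilde F$ is minimal and has no boundary
in $B$. By \eqref{mono}, $\Area(\widetilde F\cap B)>\pi$.

We now count how often $\widetilde F\cap B$ covers a point of $F$. Suppose
that $G=\langle\tau\rangle$ is nontrivial, and that $x$ and $\tau^kx$ both
lie in $B$. Join them by a path in $B$ of length less than $2$. Project this
path radially to the plane $\{\rho=1\}$, which does not increase its length.
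On that plane $\tau$ is a translation by more than $480\ell$, by
Lemma~\ref{tori}(1). So $|k|<1/(240\ell)$.

Thus, whether or not $G$ is trivial, each $G$-orbit meets $B$ in at most
$1+1/(240\ell)$ points. Since $\ell<2\cdot10^{-5}$, we obtain
\[
\Area(F)>\frac{\pi}{1+1/(240\ell)}=\frac{240\,\pi\ell}{1+240\,\ell}
>238\,\pi\ell .
\]
This contradicts \eqref{upper}.

\smallskip
So $\Sigma$ is at distance more than $2$ from $L$, and $\hat g$ is
hyperbolic near $\Sigma$. Since $\Sigma$ minimizes area among nearby
surfaces, it is a stable minimal surface of $M$.
\end{proof}

\subsection{Incompressible surfaces between the tubes}\label{sec:books}
To use Theorem~\ref{barrier} for infinitely many surfaces, we need link
complements with many closed incompressible surfaces.

\begin{Def}
A \textbf{book} is a connected orientable three-manifold $Y$ built from
pieces of two kinds. A \textbf{page} is $W\times[0,1]$, where $W$ is a
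compact connected orientable surface with boundary and $\chi(W)<0$. A
\textbf{binding} is $E\times S^1$, where $E$ is a disk with one hole. The
outer circle of each $E$ carries at least two disjoint \textbf{attaching
arcs}. Each component of each $\partial W\times[0,1]$ is glued, as a
product, to one annulus $(\text{attaching arc})\times S^1$, and every
attaching arc is used once.
\end{Def}

We build closed surfaces in a book as follows. In each page take finitely
many \emph{sheets} $W\times\{s\}$. Their boundaries mark points on the
attaching arcs. In each $E$, join the marked points in pairs by disjoint
arcs $\alpha$, and add the annuli $\alpha\times S^1$. Call the result
\emph{reduced} if no arc $\alpha$ is homotopic, relative to its endpoints,
into an attaching arc.

\begin{lem}\label{reduced}
Each component $\Sigma$ of a reduced surface is $\pi_1$-injective in $Y$.
Moreover, suppose that $Y$ lies in a three-manifold $X$, that each component
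of $\partial Y$ lies either in $\partial X$ or in the interior of $X$, and
that those in the interior are incompressible in the closure of
$X\setminus Y$. Then $\Sigma$ is $\pi_1$-injective in $X$.
\end{lem}

\begin{proof}
The gluing annuli split $Y$ into pages and bindings, and they split $\Sigma$
into sheets and annuli. This gives an equivariant map from the Bass--Serre
tree of $\Sigma$ to that of $Y$. The homomorphism
$\pi_1(\Sigma)\to\pi_1(Y)$ is injective on vertex groups.

A sheet is a deformation retract of its page. So at a vertex corresponding
to a sheet, the map is a bijection on incident edges. A vertex corresponding
to an annulus $\alpha\times S^1$ has two incident edges. Their images are
distinct, because a lift of $\alpha$ to the universal cover of $E$ ends on
two different lifts of attaching arcs.

The map of trees is therefore locally injective, and hence injective. An
element of the kernel of $\pi_1(\Sigma)\to\pi_1(Y)$ must then fix every
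vertex, so it is trivial.

The boundary tori of $Y$ that come from the holes are $\pi_1$-injective. The
rest of $\partial Y$ is parallel to a reduced surface, with two sheets in
each page and with arcs that join consecutive attaching arcs. So
$\partial Y$ is incompressible in $Y$. Under the additional hypothesis, the
interior components of $\partial Y$ are incompressible on both sides.
Therefore $\pi_1(Y)$ injects into $\pi_1(X)$.
\end{proof}

Our books have two pages, $W\times[0,1]$ and $W'\times[0,1]$. For odd
$m\ge1$ we take $m$ sheets in the first page, numbered $1,\dots,m$ in order,
and one sheet $*$ in the second.

Consider a binding with exactly two attaching arcs, one for each page. Its
marked points occur in the cyclic order $1,\dots,m,*$. We use two ways of
joining them.
\begin{enumerate}
\item[(I)] Join $1$ to $*$, and join $j$ to $m+2-j$ for $2\le j\le m$.
\item[(II)] Join $m$ to $*$, and join $j$ to $m-j$ for $1\le j\le m-1$.
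\end{enumerate}
In each pattern the arcs between numbered points are nested. We place the
hole of $E$ inside the innermost one. Each of these arcs then goes around
the hole, so both patterns are reduced.

\begin{lem}\label{connected}
Suppose that a surface built from these $m+1$ sheets uses pattern
\textup{(I)} at one binding. Suppose that at another binding sheet $j$ is
joined to sheet $m-j$ for all $1\le j\le m-1$. Then the surface is
connected, and its Euler characteristic is $m\chi(W)+\chi(W')$.
\end{lem}

\begin{proof}
For $1\le j\le m-2$, sheet $j$ is joined to sheet $m-j$, which is joined to
sheet $j+2$. So the odd sheets lie in one component, and so do the even
sheets. If $m>1$, the odd sheet $1$ is joined to the even sheet $m-1$.
Finally, $*$ is joined to sheet $1$. The annuli do not contribute to the
Euler characteristic.
\end{proof}

\section{Applications}

\subsection{Closed minimal surfaces near cusped handlebodies}
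A handlebody embeds in $S^3$, so it contains no closed non-orientable
surface. Hence Theorem~\ref{barrier} applies to all Schottky manifolds.

\begin{pro}\label{near}
Let $\Gamma_0$, $c$ and $\Gamma_w$ be as in Lemma~\ref{maskit}, and assume
that $c$ is disk-busting. Then there are Schottky groups $\Gamma_n$ of rank
$g$ with the following properties.
\begin{enumerate}
\item $\Gamma_n\to\Gamma_w$ strongly.
\item There are isomorphisms $\Gamma_0\to\Gamma_n$ that converge to the
inclusion.
\item $\H^3/\Gamma_n$ contains a closed embedded stable minimal surface of
genus $g$.
\end{enumerate}
\end{pro}

\begin{proof}
Fill each torus of $H[c]$ along $a+nb$, as in \S\ref{sec:fill}. The result
is a handlebody, and the inclusion of $H$ is a homotopy equivalence. So
Theorem~\ref{filling} gives Schottky groups that satisfy (1) and (2).

For large $n$ the cores form a link $L$ of well twisted geodesics, by
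Lemma~\ref{cores}. The complement of $L$ is homeomorphic to the interior of
$H[c]$. By Lemma~\ref{busting}, it contains an incompressible surface
parallel to $\partial H$. Theorem~\ref{barrier} gives (3).
\end{proof}

We will apply this to the following example. Let $Q$ be the compact
non-orientable surface with one boundary circle and $\chi(Q)=1-g$. The
orientable interval bundle over $Q$ is a handlebody of genus $g$, which we
identify with $H$. Put $c_0=\partial Q\subset\partial H$.

The quotient of $\pi_1(H)$ by the normal closure of $c_0$ is the fundamental
group of a closed surface of Euler characteristic $2-g\le0$. Such a group is
neither free nor a nontrivial free product. So $c_0$ is not conjugate into a
proper free factor, and it is disk-busting.

Give the interior of $Q$ a hyperbolic metric of finite area. Its holonomy
extends to a Kleinian group $\Gamma_0$ that preserves the plane
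$\{\Im z=0\}$, with cusp group $\langle z\mapsto z+1\rangle$ at $\infty$.
The quotient $\H^3/\Gamma_0$ is the interior of $H$, with a single cusp
along $c_0$. The limit set is $\R\cup\{\infty\}$, so $\delta(\Gamma_0)=1$.

\begin{lem}\label{dim}
For this $\Gamma_0$ and all large $w$,
\[
1\le\delta(\Gamma_w)\le1+\frac{\pi}{2\log(w/2)} .
\]
\end{lem}

\begin{proof}
The lower bound holds because $\Gamma_0\subset\Gamma_w$.

Put $s=\sqrt{(\Im z)^2+t^2}$. The isometric spheres of $\Gamma_0$ are
centered on $\R$, and they have radius at most $1$ by Shimizu's lemma
\cite[II.C]{Mas88}. So $U=\{s>1\}/\langle z\mapsto z+1\rangle$ embeds in
$\H^3/\Gamma_0$. The cutting and gluing in Lemma~\ref{maskit} take place in
the part of $U$ where $s\ge w/2$. They turn $U$ into an open set
$U_w\subset\H^3/\Gamma_w$. This set is isometric to an open subset of
$\H^3/P$, where $P=\langle z\mapsto z+1,\ z\mapsto z+iw\rangle$.

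Define a Lipschitz function $\psi$ on $\H^3/\Gamma_w$ by setting $\psi=0$
outside $U_w$, and
\[
\psi=\frac\pi2\min\Big\{1,\frac{\log s}{\log(w/2)}\Big\}\quad\text{on }U_w .
\]
In the hyperbolic metric $|\nabla\log s|=t/s\le1$. Hence
$|\nabla\psi|\le\epsilon$, where $\epsilon=\pi/(2\log(w/2))$.

Let $f$ be a smooth function with compact support in $\H^3/\Gamma_w$. Then
$f_1=f\cos\psi$ can be regarded as a Lipschitz function with compact support
on $\H^3/\Gamma_0$, and $f_2=f\sin\psi$ as one on $\H^3/P$. Both $\Gamma_0$
and $P$ have critical exponent $1$. By \eqref{EPS}, both quotients have
$\lambda_0=1$. Therefore
\[
\int|\nabla f|^2=\int|\nabla f_1|^2+\int|\nabla f_2|^2
-\int f^2|\nabla\psi|^2\ge(1-\epsilon^2)\int f^2 .
\]
So $\lambda_0(\H^3/\Gamma_w)\ge1-\epsilon^2$, and \eqref{EPS} gives
$\delta(\Gamma_w)\le1+\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
We recall the statement.

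\begin{theorem1}
Let $g\ge2$.
\begin{enumerate}
\item If $\Gamma$ is a Schottky group of rank $g$ with $\delta(\Gamma)\le1$,
then $\H^3/\Gamma$ contains no closed immersed minimal surface.
\item For every $\varepsilon>0$ there is a Schottky group $\Gamma$ of rank
$g$ with $\delta(\Gamma)<1+\varepsilon$ such that $\H^3/\Gamma$ contains a
closed embedded stable minimal surface of genus $g$.
\item Every point of the boundary of the Schottky space of rank $g$ is a
limit of Schottky groups whose quotients contain such a surface.
\end{enumerate}
\end{theorem1}

\begin{proof}
(1) Write $\delta=\delta(\Gamma)\in(0,1]$, and suppose that $\Sigma$ is a
closed immersed minimal surface. The Hessian of a Busemann function $b$ is
$g_{\H^3}-db\otimes db$. On a lift of $\Sigma$ we therefore have
$\Delta_\Sigma b=2-|\nabla^\Sigma b|^2$, and
\begin{equation}\label{super}
\Delta_\Sigma e^{-\delta b}
=\delta e^{-\delta b}\big((\delta+1)|\nabla^\Sigma b|^2-2\big)\le0 .
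\end{equation}
So the function $\Phi$ of \eqref{PS} is superharmonic on the closed surface
$\Sigma$, and hence constant. Equality must then hold in \eqref{super} for
every $b=b_\xi$ with $\xi\in\Lambda$. In particular $\nabla b_\xi$ is
everywhere tangent to the lift of $\Sigma$.

Thus every totally geodesic plane tangent to the lift contains $\Lambda$ in
its circle at infinity. Since $\Lambda$ is infinite, there is only one such
plane, and the lift lies in it. So $\Sigma$ is totally geodesic, and
$\pi_1(\Sigma)$ injects into the free group $\Gamma$. This is impossible.

(2) By Lemma~\ref{dim}, we can choose $w$ with
$1\le\delta(\Gamma_w)<1+\varepsilon$. Let $\Gamma_n$ be the groups of
Proposition~\ref{near}. They converge strongly to $\Gamma_w$, so
$\delta(\Gamma_n)\to\delta(\Gamma_w)$ by McMullen's theorem. Take
$\Gamma=\Gamma_n$ with $n$ large.

(3) Let $\Gamma_0$ be a maximal cusp, with pants decomposition $c$. The
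components of $c$ are parabolic, so they are essential in $H$. Every
essential simple closed curve in $\partial H\setminus c$ is parallel to one
of them. Hence $c$ is disk-busting. By Proposition~\ref{near}, $\Gamma_0$ is
an algebraic limit of Schottky groups of the required kind. Since maximal
cusps are dense in the boundary, so is every boundary point.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
We now add three more curves, between which the sheets of
\S\ref{sec:books} will lie.

\begin{theorem2}
For every $g\ge2$ there is a Schottky manifold of rank $g$ that contains,
for every $h\ge g$, a closed embedded stable minimal surface of genus $h$.
\end{theorem2}

\begin{proof}
View $H$ also as the product of an interval with a disk with $g$ holes. In
the top face take a pair of pants $W$, bounded by curves $c_1,c_2$ around
the first two holes and by a curve $c_3$ around both. The closure $W'$ of
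$\partial H\setminus W$ is connected, and $\chi(W')=3-2g$. Put
$c=c_1\cup c_2\cup c_3$. With $c_0$ as in \S4.1, let
\[
X=H[c_0][c].
\]

We first check that Lemma~\ref{hyp} applies to $X_0=H[c_0]$, which is
uniformized by $\Gamma_w$. Consider the homomorphism $\Gamma_w\to\pi_1(H)$
that fills the drilled curve back in. For a suitable free basis, it sends
$c_1,c_2,c_3$ to conjugates of $x_1,x_2,x_1x_2$. These elements are
primitive, and they generate pairwise non-conjugate maximal cyclic
subgroups. So the $c_j$ generate pairwise non-conjugate maximal cyclic
subgroups of $\Gamma_w$.

A parabolic element of $\Gamma_w$ maps to a conjugate of a power of $c_0$.
No such power is primitive, because $c_0$ does not lie in a proper free
factor. So the $c_j$ are loxodromic, and $X$ is uniformized by a Kleinian
group.

Let $Y=(\partial H\times[0,1])[c]\subset X$ be the part of $X$ that comes
from a collar of $\partial H$ in $H[c_0]$. It is a book with pages
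$W\times[0,1]$ and $W'\times[0,1]$. It has three bindings, each with one
attaching arc for each page. The closure of $X\setminus Y$ is a copy of
$H[c_0]$. Its boundary component of genus $g$ is incompressible by
Lemma~\ref{busting}.

For odd $m$, use pattern (I) at $c_1$ and pattern (II) at $c_2$ and $c_3$.
By Lemma~\ref{connected} this gives a closed connected surface $S_m$. It is
orientable because $X$ embeds in $S^3$, and it is incompressible in $X$ by
Lemma~\ref{reduced}. Since $\chi(S_m)=-m+3-2g$, its genus is $g+(m-1)/2$.

Fill the four tori of $X$ along $a+nb$, for one large $n$. By
\S\ref{sec:fill} the result is a handlebody. By Theorem~\ref{filling} and
Lemma~\ref{cores}, its interior is a Schottky manifold $M$ in which the four
cores are well twisted geodesics. The choice of $n$ does not depend on $m$.
Applying Theorem~\ref{barrier} in $M$ to each $S_m$ completes the proof.
\end{proof}

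\subsection{Proof of Theorem~\ref{main3}}
Here we use surgeries on two-bridge knots. Hatcher and Thurston \cite{HT85}
proved that all but finitely many surgeries on such a knot are non-Haken.

\begin{theorem3}
There are infinitely many closed non-Haken hyperbolic three-manifolds each
of which contains, for every $h\ge2$, a closed embedded stable minimal
surface of genus $h$.
\end{theorem3}

\begin{proof}
In \S\ref{app2} we describe a two-bridge knot $K$ and three circles $c_+$,
$c$, $c_-$. The circles lie on three parallel bridge spheres, from top to
bottom. Each circle separates the four points of $K$ on its sphere into two
pairs. Let $X$ be the exterior of $K\cup c_+\cup c\cup c_-$, and let
$\mathcal S$ be the sphere that contains $c$. By Lemma~\ref{link}, the
following hold.
\begin{enumerate}
\item[(a)] The interior of $X$ is hyperbolic.
\item[(b)] Let $V_\pm$ be the exteriors of the trivial tangles above and
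below $\mathcal S$; they are handlebodies of genus two. Then $c_\pm$ is
parallel to a disk-busting curve in $\partial V_\pm$.
\item[(c)] For a suitable orientation, $K$ crosses one of the disks of
$\mathcal S\setminus c$ twice downward, and the other twice upward.
\end{enumerate}

The surface $\mathcal S\cap X$ consists of two pairs of pants. Call them $W$
and $W'$, where $W$ has the downward crossings. Let $Y$ be a regular
neighborhood in $X$ of the union of $W$, $W'$ and the boundary tori of $K$
and $c$. It is a book with two pages and two bindings. The closure of
$X\setminus Y$ is the disjoint union of copies of $V_+[c_+]$ and
$V_-[c_-]$. By (b) and Lemma~\ref{busting}, the hypothesis of
Lemma~\ref{reduced} holds.

For odd $m$, take $m$ sheets parallel to $W$, numbered from top to bottom,
and one sheet parallel to $W'$. The binding around $c$ has two attaching
arcs, and there we use pattern (I).

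The binding around $K$ has four attaching arcs. Downward and upward
crossings alternate along $K$. So by (c) the marked points occur in the
cyclic order
\[
1,\dots,m,\ *,\ 1',\dots,m',\ *',
\]
where $j$ and $j'$ belong to the same sheet, as do $*$ and $*'$. Join $m$ to
$*$, join $m'$ to $*'$, and join $j$ to $(m-j)'$ for $1\le j\le m-1$. The
first two pairs are adjacent and the others are nested, so the arcs can be
chosen disjoint. Place the hole anywhere in their complement. Every arc
joins two different attaching arcs, so the pattern is reduced.

By Lemmas~\ref{connected} and~\ref{reduced}, we obtain a closed connected
incompressible surface $S_m\subset X$ with $\chi(S_m)=-m-1$. It is
orientable because it lies in $S^3$. Its genus $(m+3)/2$ takes every value
$h\ge2$.

Let $\mu$ and $\lambda$ denote the meridian and longitude of a link
component. Use the basis $(a,b)=(\mu,\lambda)$ on the three circles, and
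$(a,b)=(\lambda,\mu)$ on $K$. By Theorem~\ref{filling} and
Lemma~\ref{cores}, there is $n_0$ such that $X(n)$ is a closed hyperbolic
manifold with four well twisted cores whenever all $n_j\ge n_0$.

Fix the coefficients of the three circles at $n_0$. These fillings give
$S^3$ again. They add full twists to $K$, and turn it into another
two-bridge knot $K'$ with the same meridian. So $M=X(n)$ is $p$-surgery on
$K'$, where the integer $p$ differs from the fourth coefficient by a
constant.

Take $p$ large and odd. Then $M$ is non-Haken by \cite{HT85}. Also
$H_1(M;\Z)=\Z/p$, so $H_2(M;\Z/2)=0$, and $M$ contains no closed
non-orientable surface. Theorem~\ref{barrier} now applies in $M$ to every
$S_m$. Different values of $p$ give different manifolds.
\end{proof}

\subsection{Final remarks}
\begin{enumerate}
\item The proof of Theorem~\ref{main2} also works for
$(\partial H\times[0,1])[c]$, with a Fuchsian group in Lemma~\ref{hyp}. It
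gives one quasi-Fuchsian manifold of genus $g$ that contains embedded stable
minimal surfaces of every genus $h\ge g$. Those with $h>g$ are compressible.

\item The manifolds of Theorem~\ref{main3} have Heegaard genus two, because
two-bridge knots have tunnel number one. So in a non-Haken hyperbolic
manifold, no function of the Heegaard genus or the volume bounds the genus
of embedded stable minimal surfaces.

\item We do not characterize the Schottky manifolds that contain a closed
minimal surface. We also do not decide whether every geometrically infinite
handlebody or product contains one. The products form the other exceptional
family in \cite{Cos21}.

\item We do not know whether every closed hyperbolic three-manifold contains
a closed embedded stable minimal surface.
\end{enumerate}

\section{Appendix}

\subsection{Complex lengths of the cores}\label{app1}

\begin{proof}[Proof of Lemma~\ref{cores}]
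Fix one torus, and drop its index $j$. Normalize $\Gamma$ so that $a$ acts
by $z\mapsto z+\tau$ and $b$ by $z\mapsto z+1$, where $\Im\tau\ne0$. After a
conjugation that tends to the identity, the holonomies of $a$ and $b$ in the
filled manifold are
\[
z\mapsto e^uz+A,\qquad z\mapsto e^vz+B,
\]
with $A\to\tau$ and $B\to1$ as all the filling coefficients tend to
infinity. These maps commute, so $(e^u-1)B=(e^v-1)A$. Hence
$\tau'=u/v$ tends to $\tau$.

Let $n$ be the coefficient on this torus. The equation $u+nv=\pm2\pi i$
gives $v=\pm2\pi i/(n+\tau')$. The curve $b$ meets the filling slope once,
so it is homotopic to the core. The complex length of the core is therefore
$\pm v$, and
\begin{equation}\label{lengths}
\ell=\frac{2\pi|\Im\tau'|}{|n+\tau'|^2},\qquad
|\theta|=\frac{2\pi|n+\Re\tau'|}{|n+\tau'|^2}.
\end{equation}
Thus $\theta\to0$ and $|\theta|/\ell\to\infty$, so \eqref{wt} eventually
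holds.
\end{proof}

\begin{remark}\label{ratio}
By \eqref{lengths}, $|\theta|/\sqrt\ell$ tends to $\sqrt{2\pi/|\Im\tau|}$.
In the proof of Theorem~\ref{main1}(2) we have $|\Im\tau|=w$, and
$w\to\infty$ as $\varepsilon\to0$. So the ratio used in \cite{HW19} tends to
zero along those examples.
\end{remark}

\subsection{An explicit two-bridge example}\label{app2}
Essential non-peripheral simple closed curves on the four-punctured sphere
correspond to \emph{slopes}, that is, primitive vectors in $\Z^2$ up to
sign. Such a curve separates the punctures into two pairs. The three nonzero
classes in $(\Z/2)^2$ correspond to the three possible pairings.

A trivial two-string tangle is determined by the slope that bounds a disk
separating its strings. Two slopes $s,s'$ therefore determine a two-bridge
link $K(s,s')$, with the tangle of $s$ on top and that of $s'$ at the
bottom. It is a knot exactly when $s\not\equiv s'\pmod2$. It is the Hopf
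link when $|\det(s,s')|=2$.

Let $K$ be the two-bridge knot with Conway notation
$(k_1,\dots,k_5)=(2,3,3,3,2)$, drawn as an alternating four-plat. Put
$s_0=(1,0)$, $s_1=(0,1)$ and $s_{i+1}=s_{i-1}+k_is_i$. Then
\[
s_2=(1,2),\quad s_3=(3,7),\quad s_4=(10,23),\quad s_5=(33,76),\quad
s_6=(76,175).
\]
We have $K=K(s_0,s_6)$, and the crossing circle around the $i$-th twist
region is a level curve of slope $s_i$. Let $c_+$, $c$, $c_-$ be the
crossing circles of slopes $s_2$, $s_3$, $s_4$.

\begin{lem}\label{link}
The link $K\cup c_+\cup c\cup c_-$ has properties \textup{(a)},
\textup{(b)} and \textup{(c)} in the proof of Theorem~\ref{main3}.
\end{lem}

\begin{proof}
(a) Adams \cite{Ada86} proved the following. Start with a reduced
alternating diagram of a prime knot that is not a torus knot, and add
pairwise non-isotopic crossing circles. Then the resulting link is
hyperbolic. Our link has this form, since the three circles surround
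different twist regions of the standard diagram.

(b) The curve $c_+$ is parallel to the curve of slope $s_2$ in
$\partial V_+$. Attaching a two-handle to $V_+$ along that curve gives the
exterior of $K(s_0,s_2)$. This is the Hopf link, so the quotient of
$\pi_1(V_+)$ by the normal closure of $c_+$ is $\Z^2$. If $c_+$ were
conjugate into a proper free factor, this quotient would be the free product
of $\Z$ and a cyclic group, which is never $\Z^2$. So $c_+$ is disk-busting.
Since $|\det(s_4,s_6)|=2$, the same argument applies to $c_-$.

(c) Let $p_1,p_2,p_3,p_4$ be the points of $K\cap\mathcal S$, in order along
$K$, with $K$ going down at $p_1$. Then $K$ goes down at $p_1,p_3$ and up at
$p_2,p_4$. The lower tangle pairs $p_1$ with $p_2$, and the upper tangle
pairs $p_1$ with $p_4$. Modulo $2$, the slopes $s_0$, $s_3$, $s_6$ are
$(1,0)$, $(1,1)$, $(0,1)$. So $c$ induces the remaining pairing, which is
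$\{p_1,p_3\}$, $\{p_2,p_4\}$.
\end{proof}

\end{document}
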